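# A Cho–Miyaoka–Shepherd-Barron theorem for Fano foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Fano foliation $\mathscr F\subsetneq T_X$ on a normal projective variety has, through a general point, a tangent rational curve whose anti-canonical degree is at most the rank of the rationally connected part of $\mathscr F$. The foliations attaining this bound live on finite quotients of generalised cones, and $\mathbb P^n$ is the only manifold that occurs. More generally, we treat any ample divisor $A$ such that $-K_{\mathscr F}-A$ is pseudoeffective. This strengthens Liu's lower bounds for the algebraic rank in terms of the generalised index and the Seshadri constant.

## 1. Introduction

The positivity of the anti-canonical divisor of an $n$-dimensional Fano manifold can be measured by its index, by its Seshadri constant, or by the least degree of a rational curve through a general point. Each of these numbers is at most $n+1$, and reaches this value only for $\mathbb P^n$. See [KO73] for the first, [BS09] for the second, and Cho–Miyaoka–Shepherd-Barron [CMSB02] and Kebekus [Keb02] for the third. The third statement implies the other two, and it has recently been extended to extremal rays of log canonical pairs [FJLR26].

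The first two statements have analogues for a foliation $\mathscr F\subsetneq T_X$. The dimension is replaced by the *algebraic rank* $r^a$, the largest dimension of a subvariety tangent to $\mathscr F$ through a general point. We call $\mathscr F$ *Fano* if $-K_{\mathscr F}$ is an ample $\mathbb Q$-Cartier divisor. If $-K_{\mathscr F}$ is big, the *generalised index* $\widehat\iota(\mathscr F)$ is the largest $t$ such that $-K_{\mathscr F}-tH$ is pseudoeffective for some ample Cartier divisor $H$ [AD19, Lemma 4.1]. We write $\epsilon(D)$ for the Seshadri constant of a nef divisor $D$ at a very general point. Following [ADK08, Hör14, AD19], Liu proved the next result.

**Theorem 1.1** ([Liu22, Theorems 1.2, 1.3, 1.6 and 1.8]). *Let $\mathscr F\subsetneq T_X$ be a foliation on a $\mathbb Q$-factorial normal projective variety.*

1. *If $-K_{\mathscr F}$ is big, then $\widehat\iota(\mathscr F)\le r^a$. If $-K_{\mathscr F}\sim_{\mathbb Q}r^aH$ with $r^a>0$ and $H$ ample and Cartier, then $X$ is a normal generalised cone.*
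2. *If $-K_{\mathscr F}$ is nef, then $\epsilon(-K_{\mathscr F})\le r^a$. If equality holds, $X$ is smooth and $\mathscr F$ is Fano, then $X\cong\mathbb P^n$.*

Our aim is the analogue of the third statement.

**Definition 1.2.** Let $\mathscr F$ be a foliation on a normal projective variety $X$.

1. The *rationally connected part* $\mathscr F^{rc}$ is the largest algebraically integrable subfoliation of $\mathscr F$ with rationally connected general leaves. Its rank is $r^{rc}\le r^a$.
2. For a nef $\mathbb Q$-Cartier divisor $A$, the *length* $\ell(\mathscr F,A)$ is the least $A$-degree of a rational curve tangent to $\mathscr F$ through a very general point. It is $+\infty$ if there is no such curve.

The length is at least $\epsilon(A)$, and it is at least $t$ if $A=tH$ with $H$ ample and Cartier. The best known upper bound comes from the bend-and-break theorem of Liu–Sun–Jiang [LSJ26], which builds on [BM16, JLR25]. For a Fano foliation it gives $\ell(\mathscr F,-K_{\mathscr F})\le\operatorname{rank}\mathscr F+1$, which is too weak to recover Theorem 1.1. See [FS23] for lengths of extremal rays of toric foliations. We obtain the optimal bound, with no assumption on the singularities of $X$ or $\mathscr F$.

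**Theorem 1.3.** *Let $X$ be a normal projective variety and let $\mathscr F\subsetneq T_X$ be a foliation with $K_{\mathscr F}$ $\mathbb Q$-Cartier. Let $A$ be a nef and big $\mathbb Q$-Cartier divisor such that $-K_{\mathscr F}-A$ is pseudoeffective. Then*
$$\ell(\mathscr F,A)\le r^{rc}\le r^a .$$
*If $\ell(\mathscr F,A)=r^{rc}=r$, then the normalised closure of a very general leaf of $\mathscr F^{rc}$ has a birational morphism to $\mathbb P^r$ under which $A$ is numerically the pull-back of $\mathscr O(r)$.*

When $A$ is ample we determine the whole variety in the case of equality. Cones and their rulings are recalled in Section 3.1.

**Theorem 1.4.** *In Theorem 1.3, assume that $A$ is ample and set $r=r^{rc}$. Then $\ell(\mathscr F,A)=r$ if and only if $A\equiv-K_{\mathscr F}$ and there is a finite Galois morphism $\phi\colon X'\to X$ such that*

1. *$X'$ is a normal generalised cone with vertex $\mathbb P^{r-1}$, and $\phi^*A\equiv\mathscr O_{X'}(r)$;*
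2. *$\phi$ maps a general ruling birationally onto the closure of a leaf of $\mathscr F^{rc}$.*

On manifolds this takes the following form.

**Corollary 1.5.** *Let $\mathscr F\subsetneq T_X$ be a Fano foliation on an $n$-dimensional projective manifold, and set $r=r^{rc}$. Then $\ell(\mathscr F,-K_{\mathscr F})\le r$. Equality holds if and only if $X\cong\mathbb P^n$ and $\mathscr F$ is the linear pull-back of a foliation on $\mathbb P^{n-r}$ with trivial canonical class.*

We also recover Theorem 1.1 with $r^{rc}$ in place of $r^a$ and without $\mathbb Q$-factoriality, together with the case of equality for the generalised index.

**Corollary 1.6.** *Let $\mathscr F\subsetneq T_X$ be a foliation on a normal projective variety with $K_{\mathscr F}$ $\mathbb Q$-Cartier, and set $r=r^{rc}$.*

1. *If $-K_{\mathscr F}$ is big, then $\widehat\iota(\mathscr F)\le r$. Equality holds if and only if $X$ is a normal generalised cone with vertex $\mathbb P^{r-1}$ and $\mathscr F$ is the pull-back of a foliation $\mathscr H$ on its base with $K_{\mathscr H}\sim_{\mathbb Q}0$.*
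2. *If $-K_{\mathscr F}$ is nef, then $\epsilon(-K_{\mathscr F})\le r$.*

The inequality $\epsilon(-K_{\mathscr F})>r^a-1$ thus forces $\mathscr F^{rc}$ to be the whole algebraic part, which is [Liu22, Theorem 1.7]. Theorem 1.3 can be sharp when the index and the Seshadri constant are arbitrarily small (Example 6.1).

Section 2 characterises $\mathbb P^r$ by means of a bend-and-break inequality with a boundary. Section 3 sets up the graph of a foliation. Theorem 1.3 is proved in Section 4, and the remaining results in Section 5. Section 6 contains examples and two questions.

## 2. Rational curves and Fano varieties

We work over $\mathbb C$, except inside the proof of Proposition 2.1. An open subset is *big* if its complement has codimension at least two. We write $\ell(Z,H)$ for $\ell(T_Z,H)$, and we often use the same letter for a divisor and its pull-backs. For deformations of curves we refer to [Kol96, Chapter II].

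### 2.1. Bend-and-break with a boundary

Breaking a curve at many marked points is the idea behind [JLR25]. Here we break repeatedly and keep track of the points that map to a boundary divisor.

**Proposition 2.1.** *Let $Z$ be a normal projective variety of dimension $s\ge1$ and $E$ a reduced ample $\mathbb Q$-Cartier divisor. Let $H$ be a $\mathbb Q$-Cartier divisor numerically equivalent to a positive multiple of $E$, and let $0\le\eta\le1/s$. Assume that $\ell(Z,H)\ge1$, and that two general points of $Z$ do not lie on a rational curve of $H$-degree less than $1+\eta$. Then a general complete intersection curve $C$ satisfies*
$$-K_Z\cdot C\le s\,H\cdot C+(1-s\eta)\,E\cdot C .$$

*Proof.* Embed $Z\subset\mathbb P^N$ by a multiple of $E$, so that $E=\{x_0=0\}$ as sets, and write $\mathscr O(1)\equiv mH$. Degrees of curves are $H$-degrees. Rational curves of bounded degree form a bounded family. Hence there are a closed subset $I\subsetneq Z\times Z$ and a hypersurface section $\Omega\supset E$ of $Z$ with the following properties.

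- Every rational curve of degree less than $1$ lies in $\Omega$.
- Any two points on a rational curve of degree less than $1+\eta$ form a pair in $I$.
- For $y\notin\Omega$, the set $\{x\mid(x,y)\in I\}$ has dimension less than $s$.

The curve $C$ lies in the smooth locus and not in $\Omega$. All these conditions persist under general reduction to positive characteristic, and we now work over an algebraically closed field of such a characteristic. Let $g$ be the genus of $C$.

**Claim.** *Let $B$ be a smooth projective curve of genus $g$ and let $M\subset\operatorname{Mor}(B,Z)$ be irreducible and locally closed. Suppose that a general $f\in M$ has degree $e$, that $f(B)\not\subset\Omega$, and that $\#f^{-1}(E)\le b$. Then*
$$\dim M\le se+(1-s\eta)b+s+g .$$

Apply the Claim to a Frobenius cover $B\to C$ of degree $q$ and to a component $M$ of $\operatorname{Mor}(B,Z)$ through this map. We have $\dim M\ge-qK_Z\cdot C+s(1-g)$ and $e=qH\cdot C$. A general member maps into the smooth locus, so we may take $b=qE\cdot C$. Letting $q\to\infty$ proves the proposition.

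We prove the Claim by induction on the integer $d=me$. We may assume that $\dim M>se+s+g$.

Let $Q$ be the projective scheme parametrising a line bundle $\mathscr L$ of degree $d$ on $B$ together with a point $u=(u_0:\dots:u_N)$ of the projective space of lines in $H^0(B,\mathscr L)^{N+1}$. Then $M\subset Q$. Let $\widehat M\subset Q\times B\times Z$ be the closure of $\{(f,p,f(p))\}$. At a point $(u,p,x)\in\widehat M$ the vector $u(p)$ is a multiple of $x$. So the condition $u(p)=0$ defines a Cartier divisor on $\widehat M$.

Removing the base divisor of $u$ gives a morphism $f'\colon B\to Z$. We use the following fact.

$(\dagger)$ *If $(u,p,x)\in\widehat M$ and $p$ is a base point of $u$ of multiplicity $a>0$, then $x$ and $f'(p)$ lie on a connected cycle of rational curves of degree $a/m$.*

To see this, approach $(u,p,x)$ along a smooth pointed curve $(S,0)$ whose general point lies in the graph, and resolve $B\times S\dashrightarrow Z$ by blowing up points. The image of the exceptional tree over $(p,0)$ is the required cycle. In particular, $a\ge m$ if $x\notin\Omega$ or $f'(p)\notin\Omega$.

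Choose a general $f\in M$ and $k=\lfloor e\rfloor+1$ distinct points $p_i$ with $x_i=f(p_i)\notin\Omega$. The members of $M$ with the same line bundle and the same values at the $p_i$ form a set of dimension at least $\dim M-g-sk>0$. Its closure meets the hyperplane $u_0(p_1)=0$. At such a point $u$ we have $u(p_1)=0$, because $x_1\notin E$. By $(\dagger)$, not all the $p_i$ are base points of $u$, since $km>d$. Thus $f'(p_i)=x_i$ for some $i$, and $f'(B)\not\subset\Omega$.

Let $D$ be a component of the divisor $\{u(p)=0\}$ through $(u,p_1,x_1)$. Then $\dim D=\dim M$. From now on $(u,p,x)$ is a general point of $D$, so that $x\notin\Omega$ and $f'(B)\not\subset\Omega$. The maps $f'$ form an irreducible family $M'$ of some degree $e'<e$. By specialisation $u_0$ has at most $b$ distinct zeros, so $b':=\#f'^{-1}(E)\le b$.

Let $j$ be the number of base points $p'$ of $u$ with $f'(p')\notin\Omega$. Each has multiplicity at least $m$. The other base points lie in the finite set $f'^{-1}(\Omega)$. So for fixed $f'$, the pair $(u,p)$ depends on at most $j$ parameters. Put $y=f'(p)$. There are three cases.

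1. Suppose $y\in\Omega$. Then $p$ is not among the $j$ points, but it has multiplicity at least $m$. Thus $e-e'\ge j+1$ and $\dim M-\dim M'\le j+s\le s(j+1)$.
2. Suppose $y\notin\Omega$ and $(x,y)\in I$. Then $j\ge1$, and $x$ depends on at most $s-1$ parameters. Thus $e-e'\ge j$ and $\dim M-\dim M'\le j+s-1\le sj$.
3. Suppose $y\notin\Omega$ and $(x,y)\notin I$. Again $j\ge1$. The cycle in $(\dagger)$ has either one component through both $x$ and $y$, or two components of degree at least $1$. So its degree is at least $1+\eta$, and $e-e'\ge j+\eta$. Moreover $p$ is a zero of $u_0$ outside $f'^{-1}(E)$, so $b'\le b-1$. Finally $\dim M-\dim M'\le j+s\le s(j+\eta)+(1-s\eta)$.

In each case $\dim M-\dim M'\le s(e-e')+(1-s\eta)(b-b')$, and the induction hypothesis gives the Claim. ∎

### 2.2. Two points on a curve of minimal degree

The next result belongs to the circle of ideas of [CMSB02, Keb02]. We include a proof because $Z$ is allowed arbitrary normal singularities.

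**Proposition 2.2.** *Let $Z$ be a normal projective variety of dimension $r$ and $H$ an ample $\mathbb Q$-Cartier divisor with $\ell(Z,H)\ge1$. If two general points lie on a rational curve of $H$-degree $1$, then $Z\cong\mathbb P^r$ and $H\equiv\mathscr O(1)$.*

*Proof.* We may assume that $r\ge2$. Let $\mathcal K$ be a component of $\operatorname{RatCurves}^n(Z)$ whose members have degree $1$ and join two general points.

*Step 1. Curves through a point.* Fix a general $y\in Z$. Members of $\mathcal K$ through $y$ cannot degenerate, since $\ell(Z,H)\ge1$. Let $B$ be a component of the fibre over $y$ of the universal family. It is normal and projective, and carries a $\mathbb P^1$-bundle $\pi\colon U\to B$ with a section $\sigma$ and a surjection $\varepsilon\colon U\to Z$ contracting $\sigma$ to $y$.

By bend-and-break, $\varepsilon$ is finite over $Z\setminus\{y\}$. Hence $\dim B=r-1$, and $\varepsilon^{-1}(Z_{\rm sing})$ does not dominate $B$. So a general member $f\colon\mathbb P^1\to Z$ of $\mathcal K$ lies in the smooth locus. It is very free and $\dim\mathcal K=2r-2$. Therefore $f^*T_Z\cong\mathscr O(2)\oplus\mathscr O(1)^{r-1}$, and $f$ is an immersion.

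Let $Z^\circ\subset Z_{\rm reg}\setminus\{y\}$ be a dense open subset over which $\varepsilon$ is étale. A point $u$ over $x\in Z^\circ$ determines the tangent line $d\varepsilon(T_{U/B,u})\subset T_xZ$. After shrinking $Z^\circ$, distinct points over $x$ determine distinct lines. Otherwise two local inverses of $\varepsilon$ would define the same local foliation by curves, and hence the same member of $\mathcal K$. A general member is smooth at $y$ and $x$, so the two inverses would agree.

*Step 2. General members of $\mathcal K$ lift to $U$.* Let $\mathscr M$ be the line bundle on $U$ of relative degree one that is trivial on $\sigma$. If $mH$ is Cartier, then $\varepsilon^*\mathscr O(mH)\cong\mathscr M^m$.

Let $\mathscr A$ be the Atiyah bundle of $mH$ on $Z_{\rm reg}$. Its sections are the $\mathbb G_m$-invariant vector fields on the punctured total space of $\mathscr O(-mH)$. The bundle $f^*\mathscr A$ is an extension of the normal bundle $\mathscr O(1)^{r-1}$ by the Atiyah bundle $\mathscr O(1)^2$ of $\mathscr O_{\mathbb P^1}(m)$. Thus
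$$f^*\mathscr A\cong\mathscr O(1)^{r+1}.$$

The punctured total space of $\mathscr M^{-1}$ is the complement of the zero section in the rank two bundle $(\pi_*\mathscr M)^*$. The section $\sigma$ gives a nowhere vanishing section of this bundle, and translation along it is a vector field of weight $-1$. Multiplying this field by local sections of $\mathscr M$, and pushing forward by the $m$-th power map, gives a homomorphism
$$\theta\colon\mathscr M\to\varepsilon^*\mathscr A$$
over $Z_{\rm reg}$. Over $Z^\circ$, its projection to $\varepsilon^*T_Z$ spans the tangent lines of Step 1.

Take $f$ general, so that it avoids $y$ and meets $Z^\circ$. Let $\Gamma$ be the normalisation of a component of $U\times_Z\mathbb P^1$ dominating $\mathbb P^1$, with projection $\gamma\colon\Gamma\to\mathbb P^1$. Then $\deg\mathscr M|_\Gamma=\deg\gamma$. So each component of the non-zero map $\theta\colon\mathscr M|_\Gamma\to\gamma^*\mathscr O(1)^{r+1}$ is either zero or an isomorphism. The image of $\theta$ is therefore the pull-back of a line subbundle of $f^*\mathscr A$.

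Hence the tangent line determined by $u\in\Gamma$ depends only on $\gamma(u)$. By Step 1, $\deg\gamma=1$.

*Step 3. Conclusion.* The lifts $\Gamma$ have $\mathscr M$-degree one and join two general points of $U$. On a resolution $\widetilde U$ they are very free, so $-K_{\widetilde U}\cdot\Gamma\ge r+1$. Thus $H^0(\widetilde U,\omega_{\widetilde U}\otimes\mathscr M^j)=0$ for $1\le j\le r$. Since $\mathscr M$ is nef and big, [Fjt89, Theorem 2.2] says that it is the pull-back of $\mathscr O(1)$ under a birational morphism $\widetilde U\to\mathbb P^r$.

So $\varepsilon$ induces a finite morphism $\varphi\colon\mathbb P^r\to Z$ with $\varphi^*H\equiv\mathscr O(1)$, and $f$ lifts to a line. As $\deg f^*K_Z=-(r+1)$, the ramification divisor has degree zero. Hence $\varphi$ is étale over $Z_{\rm reg}$. Big open subsets of $\mathbb P^r$ are simply connected, so $Z=\mathbb P^r/G$ for a finite group $G\subset\mathrm{PGL}_{r+1}$.

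Suppose that some element of $G$ has order $k>1$. Write it as $\operatorname{diag}(\zeta^{a_0},\dots,\zeta^{a_r})$, with $\zeta$ a primitive $k$-th root of unity and $0\le a_i<k$. For a general point $[x_0:\dots:x_r]$, the map $t\mapsto[t^{a_0}x_0:\dots:t^{a_r}x_r]$ is non-constant of degree less than $k$. Its composition with $\varphi$ factors through $t\mapsto t^k$. This gives a covering family of $H$-degree less than $1$, a contradiction. So $G$ is trivial. ∎

### 2.3. A criterion for projective space

We use the following results of Birkar and Zhang on generalised pairs. A $\mathbb Q$-factorial generalised klt pair whose adjoint divisor is not pseudoeffective has a Mori fibre space [BZ16, Lemma 4.4]. Now fix the dimension, and let the coefficients of the boundary, and of the nef Cartier divisors forming the nef part, lie in a DCC set. Then generalised log canonical thresholds satisfy the ACC [BZ16, Theorem 1.5]. For generalised lc pairs with numerically trivial adjoint divisor, the boundary coefficients lie in a finite set [BZ16, Theorem 1.6].

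For $D=\sum d_iD_i$ we write $D\wedge c=\sum\min(d_i,c)D_i$.

**Proposition 2.3.** *Let $F$ be a normal projective variety of dimension $r$ and $H$ a nef and big $\mathbb Q$-Cartier divisor with $\ell(F,H)\ge1$. Suppose that for each rational $c\in(0,1)$ there are a resolution $F_c\to F$ and an effective $\mathbb Q$-divisor $D$ on $F_c$, with simple normal crossing support, such that*
$$K_{F_c}+D+crH\ \text{ is pseudoeffective},\qquad K_{F_c}+(D\wedge c)+crH\ \text{ is not.}$$
*Then there is a birational morphism $F\to\mathbb P^r$ under which $H$ is numerically the pull-back of $\mathscr O(1)$.*

*Proof.* Run the MMP for the generalised klt pair with boundary $D\wedge c$ and nef part $crH$. It ends with a Mori fibre space. Let $Z$ be a very general fibre, of dimension $s\le r$, and let $H_Z$ be the restriction of the push-forward of $H$.

The transform of $D-D\wedge c$ is relatively ample. So one of its components restricts to a reduced ample divisor $E$ on $Z$, and this component has coefficient $c$ in $D\wedge c$. The divisors $K_Z$, $E$ and $H_Z$ are numerically proportional, and $H_Z$ is ample. The generalised pair $(Z,c(E+rH_Z))$ is klt with anti-ample adjoint divisor.

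By the negativity lemma, $H$ is bounded above by the pull-back of its push-forward on a common resolution. Hence $\ell(Z,H_Z)\ge1$.

For $c$ close to $1$, the ACC for thresholds shows that $(Z,E+rH_Z)$ is generalised lc. If $K_Z+E+rH_Z$ is ample, then $K_Z+t(E+rH_Z)\equiv0$ for some $t\in(c,1)$. By [BZ16, Theorem 1.6], this cannot happen along a sequence $c\to1$. So we can choose $c$ such that
$$-(K_Z+E+rH_Z)\ \text{ is nef.}$$

Proposition 2.1 with $\eta=0$ now gives $s=r$. For every $\eta>0$ the conclusion of that proposition fails. Since degrees are discrete, two general points of $Z$ lie on a rational curve of $H_Z$-degree $1$. By Proposition 2.2, $(Z,H_Z)=(\mathbb P^r,\mathscr O(1))$.

On a common resolution $\pi\colon\widehat F\to\mathbb P^r$ we have $H\equiv\pi^*\mathscr O(1)-N$, with $N$ effective and exceptional. As $-N$ is $\pi$-nef, the support of $N$ is a union of fibres of $\pi$. If $N\ne0$, the lines through a point of $\pi(N)$ form a covering family of $H$-degree less than $1$. So $N=0$, and $\pi$ factors through $F$ by the rigidity lemma. ∎

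## 3. Foliations

### 3.1. Basic notions

A foliation is a saturated subsheaf $\mathscr F\subset T_X$ closed under the Lie bracket, and $\mathscr O_X(-K_{\mathscr F})=\det\mathscr F$. We allow the zero foliation on the base of a pull-back.

The foliation $\mathscr F^{rc}$ is induced by the relative maximal rationally connected fibration of the algebraic part of $\mathscr F$. So every rational curve tangent to $\mathscr F$ through a very general point is tangent to $\mathscr F^{rc}$.

Fix an ample divisor on $X$. The terms of the Harder–Narasimhan filtration of $\mathscr F$ whose graded pieces have positive slope are algebraically integrable foliations with rationally connected general leaves [BM16, KST07, CP19]. The largest of them is the *positive part* $\mathscr G\subset\mathscr F^{rc}$. Let $C$ be a general complete intersection curve of high degree. By the Mehta–Ramanathan theorem the filtration restricts to that of $\mathscr F|_C$. Hence
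$$\mathscr G|_C\ \text{ is ample},\qquad K_{\mathscr G}\cdot C\le K_{\mathscr F}\cdot C. \tag{3.1}$$

Let $T$ be a normal projective variety of positive dimension, and $\mathscr L$ an ample line bundle with section ring $R(T,\mathscr L)$. The *normal generalised cone* over $(T,\mathscr L)$ with vertex $\mathbb P^{r-1}$ is
$$X'=\operatorname{Proj}R(T,\mathscr L)[x_1,\dots,x_r],\qquad\deg x_i=1.$$
It is obtained from $\mathbb P(\mathscr L\oplus\mathscr O^r)$ by contracting $T\times\mathbb P^{r-1}$ onto the vertex. The images of the fibres $\mathbb P^r$ are the *rulings*. They are the closures of the leaves of the foliation $\mathscr O(1)^r$ spanned by the $\partial/\partial x_i$.

A line bundle pulled back from $X'$ is trivial on $T\times\{\mathrm{pt}\}$, so $\operatorname{Pic}X'=\mathbb Z\,\mathscr O(1)$. The complement of the vertex is a vector bundle over $T$, so $\operatorname{Cl}T\cong\operatorname{Cl}X'$.

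### 3.2. The graph of a foliation

We recall the construction of [BM16, KST07]. Let $\mathscr G$ be algebraically integrable of rank $r<n=\dim X$, induced by a map $q\colon X\dashrightarrow Z$ with irreducible general fibres and $Z$ projective. Choose a big open subset $X^\circ\subset X_{\rm reg}$ on which $\mathscr G$ is a subbundle and $q$ is a morphism. Put $\Sigma=X\setminus X^\circ$.

A general fibre $X_z^\circ$ is smooth, and we write $X_z$ for its closure. A foliation $\mathscr F\supset\mathscr G$ is pulled back from $Z$ [AD13, Lemma 6.7], so $\mathscr F/\mathscr G$ is trivial along $X_z^\circ$. Thus
$$K_{\mathscr F}|_{X_z^\circ}\sim K_{X_z^\circ}. \tag{3.2}$$

Let $W$ be the normalisation of the closure in $X\times X$ of the set of pairs lying on a common general leaf. Let $p_1,p_2$ be the projections. Then $\dim W=n+r$, and a general fibre of $p_1$ is the normalisation of some $X_z$.

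Near the diagonal of $X^\circ$, the pairs on a common local leaf form a complex manifold, which embeds as an open subset of $W$. So $p_1$ has a section over $X^\circ$, along which it is smooth with relative tangent bundle $\mathscr G$.

Let $C\subset X^\circ$ be a very general complete intersection curve. By Bertini's theorem, $W_C=p_1^{-1}(C)$ is a normal variety of dimension $r+1$. It is fibred over $C$, with a section $\sigma$ in its smooth locus whose normal bundle is $\mathscr G|_C$. We pull divisors back from $X$ by $p_2$, and write $\mathfrak f$ for the class of a fibre. The map $p_2|_{W_C}$ is generically finite onto a subvariety containing a general point of $X$. So big divisors pull back to big divisors.

## 4. Bounding the length

We need weak positivity in the following form. Its use to produce singularities on the leaves follows [AD13, Liu22].

**Theorem 4.1** ([Cam04, Theorem 4.13], [Fjn17, Theorem 1.1]). *Let $Y\to C$ be a fibration from a projective manifold onto a curve, and let $(Y,\Delta)$ be klt with $\Delta$ a big $\mathbb Q$-divisor. If $K_Y+\Delta$ is pseudoeffective on a very general fibre, then $K_{Y/C}+\Delta$ is pseudoeffective.*

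Indeed, the direct images of divisible multiples of $K_{Y/C}+\Delta$ are nef by the cited results, and non-zero by [BCHM10, Theorem D].

**Proposition 4.2.** *Let $\mathscr F\subsetneq T_X$ be a foliation with $-K_{\mathscr F}$ a big $\mathbb Q$-Cartier divisor. Let $\mathscr G$ be its positive part for some polarisation, of rank $r$. Let $H$ be a nef and big $\mathbb Q$-Cartier divisor such that $-K_{\mathscr F}-rH$ is pseudoeffective and $\ell(\mathscr G,H)\ge1$. Then the normalised closure $F$ of a very general leaf of $\mathscr G$ satisfies the conclusion of Proposition 2.3.*

*Proof.* We have $\ell(F,H)\ge1$, and we check the other hypothesis of Proposition 2.3. For each rational $c\in(0,1)$ the divisor $-K_{\mathscr F}-crH$ is big, so it is $\mathbb Q$-linearly equivalent to some $P_c\ge0$. Choose $C$ as in (3.1) and Section 3.2, transverse to the support of every $P_c$.

Fix $c$. Let $Y\to W_C$ be a log resolution of the preimages of $P_c$ and $\Sigma$ which is an isomorphism near $\sigma$. Let $\Theta$ be the reduced preimage of $\Sigma$. It is a divisor disjoint from $\sigma$. A very general fibre $F_c$ of $Y\to C$ is a resolution of $F$.

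Since $X_z^\circ$ is smooth, (3.2) shows that $K_{F_c}+N\Theta-p_2^*K_{\mathscr F}$ is $\mathbb Q$-effective on $F_c$ for $N\gg0$. Put $D=p_2^*P_c+N\Theta$. Then $K_{F_c}+D+crH$ is pseudoeffective on $F_c$, and $D\cdot\sigma=P_c\cdot C$.

Put $\Gamma=D\wedge c$, and suppose that $K_{F_c}+\Gamma+crH$ is pseudoeffective on $F_c$. As $H$ is nef and big on $Y$, we can write $crH\sim_{\mathbb Q}\delta\mathfrak f+\Delta$, where $\delta>0$, $\Delta$ is big and effective, and $(Y,\Gamma+\Delta)$ is klt. By Theorem 4.1, $K_{Y/C}+\Gamma+\Delta$ is pseudoeffective.

Every pseudoeffective divisor has non-negative degree on $\sigma$. Indeed, an effective divisor $L$ of multiplicity $j$ along $\sigma$ gives a non-zero section of $\mathscr O(L)|_\sigma\otimes\operatorname{Sym}^j(\mathscr G|_C)^*$, and $\mathscr G|_C$ is ample. Using (3.1) we obtain
$$0\le(K_{Y/C}+\Gamma+\Delta)\cdot\sigma\le(K_{\mathscr G}+P_c+crH)\cdot C-\delta\le-\delta,$$
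a contradiction. So Proposition 2.3 applies. ∎

*Proof of Theorem 1.3.* Let $\mathscr G\subset\mathscr F^{rc}$ be the positive part of $\mathscr F$, of rank $r\ge1$. If $\ell(\mathscr F,A)\ge r$, then Proposition 4.2 applies to $H=A/r$, and the transforms of lines show that $\ell(\mathscr F,A)=r$. In all cases $\ell(\mathscr F,A)\le r\le r^{rc}$. If $\ell(\mathscr F,A)=r^{rc}$, then $\mathscr G=\mathscr F^{rc}$, and Proposition 4.2 describes its leaves. ∎

## 5. Foliations of maximal length

### 5.1. Counting sections along the diagonal

Counting sections by their order along a formal leaf is a standard device, see [Bos01]. The treatment of equality below is modelled on K. Fujita's work on volumes of Fano manifolds [Fjt18].

**Lemma 5.1.** *In Section 3.2, let $H$ be an ample $\mathbb Q$-Cartier divisor and let $C$ be cut out by members of $|mH|$, with $m$ large and divisible. Assume that $\mathscr G$ is $H$-semistable, with $c_1(\mathscr G)\cdot H^{n-1}=r\mu H^n$ and $\mu>0$. Put $v=H^r\cdot X_z$ and $h=H\cdot C$. Then*
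$$vh\le H^{r+1}\cdot W_C\le h/\mu^r .$$
*If $v=\mu=1$, then $H\cdot\Gamma\ge\operatorname{mult}_{\sigma(t)}\Gamma$ for every $t\in C$ and every curve $\Gamma$ in the fibre $W_t$.*

*Proof.* The numbers $s_i=(p_1^*H)^{n+r-i}\cdot(p_2^*H)^i$ on $W$ form a log-concave sequence [Laz04, §1.6]. By symmetry $s_r=s_n=vH^n$. As $r+1\le n$, we get $s_{r+1}\ge vH^n$. Multiplying by $m^{n-1}$ gives the first inequality.

Let $Y$ be a resolution of $W_C$ that is an isomorphism near $\sigma$. Filter $H^0(Y,kH)$ by the order of vanishing along $\sigma$. The $j$-th graded piece embeds in the space of sections of $\operatorname{Sym}^j(\mathscr G|_C)^*\otimes\mathscr O_C(kH)$. This bundle is semistable of slope $(k-j\mu)h$. Hence
$$h^0(Y,kH)\le\sum_{0\le j\le k/\mu}\binom{j+r-1}{r-1}\bigl((k-j\mu)h+1\bigr)=\frac{h}{\mu^r}\frac{k^{r+1}}{(r+1)!}+O(k^r). \tag{5.1}$$
This is the second inequality.

Now let $v=\mu=1$, so that (5.1) is asymptotically an equality. Suppose that $H\cdot\Gamma<a\operatorname{mult}_{\sigma(t)}\Gamma$ for some $a\in(0,1)$, and fix $a'\in(a,1)$. Let $\widetilde Y$ be the blow-up of $Y$ along $\sigma$, with exceptional divisor $S$. Let $\widetilde\Gamma$ be the strict transform of $\Gamma$, and choose $w\in\widetilde\Gamma\cap S$.

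For $ak\le j\le a'k$ we have $(kH-jS)\cdot\widetilde\Gamma\le-\alpha k$, with $\alpha>0$ independent of $j$ and $k$. A section of $kH-jS$ of generic multiplicity $b$ along $\widetilde\Gamma$ gives a non-zero section of $\operatorname{Sym}^b\Omega_{\widetilde Y}\otimes\mathscr O(kH-jS)$ on the normalisation of $\widetilde\Gamma$. Thus $b\ge\beta k$ for a constant $\beta>0$. The $j$-th graded piece therefore consists of sections on $S$ vanishing to order at least $\beta k$ at $w$.

By semistability, $(H-xS)|_S$ is ample for $x\in[a,a']$. So for large $k$, all these bundles $(kH-jS)|_S$ separate jets at $w$ of order proportional to $k$. Each such $j$ then lowers the bound (5.1) by at least a constant times $k^r$. The total loss has order $k^{r+1}$, a contradiction. ∎

### 5.2. Proof of Theorem 1.4

Suppose that $\phi$ exists. Then the normalised closure of a general leaf of $\mathscr F^{rc}$ is $\mathbb P^r$, and $A$ has degree $r$ on it. So $\ell(\mathscr F,A)=r$.

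Conversely, assume that $\ell(\mathscr F,A)=r$. Put $H=A/r$ and $\mathscr G=\mathscr F^{rc}$. By the proof of Theorem 1.3, $\mathscr G$ is the positive part of $\mathscr F$ with respect to $H$. As $H$ is ample, a very general fibre of $p_1\colon W\to X$ is $(\mathbb P^r,\mathscr O(1))$.

#### Step 1. The foliation $\mathscr G$ is semistable

The leaves of the maximal destabilising subsheaf of $\mathscr G$ are birational images of subvarieties of $\mathbb P^r$, so they have degree at least $1$. By Lemma 5.1, the slope of this subsheaf is at most $H^n$. With $P=-K_{\mathscr F}-A$, we get from (3.1)
$$rH^n\ge c_1(\mathscr G)\cdot H^{n-1}\ge rH^n+P\cdot H^{n-1}.$$
Since $P$ is pseudoeffective, $P\cdot H^{n-1}=0$ and hence $P\equiv0$. Moreover $\mathscr G$ is semistable, and $v=\mu=1$ in Lemma 5.1. In particular
$$H^{r+1}\cdot W_C=h. \tag{5.2}$$

#### Step 2. The graph is a projective bundle over a big open subset

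Let $t\in C$. The divisor $H$ is ample on $W_t$, and $H^r\cdot W_t=1$. The fibre is smooth at $\sigma(t)$, where its Seshadri constant is at least $1$ by Lemma 5.1. So the component through $\sigma(t)$ already has degree at least $1$ [Laz04, Proposition 5.1.9]. Thus $W_t$ is irreducible and generically reduced. It is reduced because $W_C$ is normal.

By semicontinuity of Seshadri constants [Laz04, Example 5.1.11], we have $\ell(W_t^\nu,H)\ge1$ on the normalisation $W_t^\nu$. Two very general points of $W_t$ lie on a limit of lines. This limit has degree $1$, so it is irreducible. Proposition 2.2 gives $(W_t^\nu,H)=(\mathbb P^r,\mathscr O(1))$. By flatness $W_t$ and $W_t^\nu$ have the same Hilbert polynomial, so they are equal.

Hence $W_C$ is a $\mathbb P^r$-bundle over $C$. It is a complete intersection in $W$, so $p_1$ is smooth along it. Therefore $p_1$ is a $\mathbb P^r$-bundle with a section over an open neighbourhood $X^1\subset X^\circ$ of $C$. The set $X^1$ is big, because it contains $C$.

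#### Step 3. The leaves share a subvariety of dimension $r-1$

On a general fibre $\mathbb P^r$ the divisor $K_{\mathscr F}$ has degree $-r$, whereas $K_{\mathbb P^r}$ has degree $-r-1$. By (3.2), the preimage of $\Sigma$ in this fibre contains a hypersurface.

Let $\Theta$ be any prime divisor in $W_C\cap p_2^{-1}(\Sigma)$ that dominates $C$. It is disjoint from $\sigma$, so its class is proportional to $H-h\mathfrak f$. By (5.2), $H^r\cdot\Theta=0$. Thus $p_2(\Theta)$ has dimension $r-1$.

It follows that the $(r-1)$-dimensional components of $X_z\cap\Sigma$ do not vary as $z$ moves along $q(C)$. Since $C$ can be chosen through two very general points, there is a subvariety $V\subset\Sigma$ of dimension $r-1$ contained in every general $X_z$.

#### Step 4. Construction of the cone

Let $T_0\subset X$ be a very general complete intersection of $r$ members of $|mH|$. It is normal, $T_0\cap X^1$ is big in $T_0$, and $T_0\dashrightarrow Z$ has degree $m^r$.

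Let $T\to T_0$ be a finite normal cover, which we enlarge several times. First arrange that $\mathscr O(mH)|_T\cong\mathscr L^m$ for an ample line bundle $\mathscr L$. Over a big smooth open subset $T^\circ\subset T$, the pull-back of $W$ is a bundle $\mathbb P(\mathscr E)$ with diagonal section $s_0$. Normalise $\mathscr E$ so that $s_0^*\mathscr O(1)\cong\mathscr L$. Then $p_2^*\mathscr O(mH)\cong\mathscr O(m)$.

The geometric generic fibre of $\mathbb P(\mathscr E)$ contains a hypersurface that maps onto $V$ and does not pass through $s_0$. The points of this hypersurface lying over $V(\mathbb C)$ are dense in it. Choose $r$ of them, $s_1,\dots,s_r$, which together with $s_0$ span the fibre.

After enlarging $T$ and replacing $T^\circ$ by a smaller big open subset, the $s_i$ are sections over $T^\circ$. For $i\ge1$ they are contracted by $p_2$, so $s_i^*\mathscr O(1)$ is torsion. Enlarging $T$ again, we may assume that these line bundles are trivial and that $\mathbb C(T)$ is Galois over $\mathbb C(Z)$.

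The sections give a generically bijective map
$$\mathscr E\to\mathscr L\oplus\mathscr O^r .$$
By (5.2), both sides have the same degree on the preimage of a general complete intersection curve of $T_0$. This preimage meets every divisor of $T$. So the determinant has no zeros, and the map is an isomorphism.

Let $X'$ be the normal generalised cone over $(T,\mathscr L)$ with vertex $\mathbb P^{r-1}$. Then $p_2$ defines a morphism $\phi$ from a big open subset of $X'$ to $X$, with $\phi^*\mathscr O(mH)\cong\mathscr O(m)$. As $X'$ is birational to $X\times_ZT$, the extension $\mathbb C(X')/\mathbb C(X)$ is Galois of degree $m^r\deg(T/T_0)$. Therefore
$$\mathscr O_{X'}(1)^n=\mathscr L^{n-r}=m^r\deg(T/T_0)\,H^n=\deg\phi\cdot H^n .$$

This forces $\phi^*|mH|\subset|\mathscr O_{X'}(m)|$ to be base point free. Indeed, otherwise blow up its base scheme. Let $L$ be the pull-back of $\mathscr O(m)$, and write $L=M+N$, with $M$ the moving part and $N\ne0$ the exceptional divisor. Both $L$ and $M$ are nef and $L+M$ is ample, so
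$$L^n-M^n=N\cdot\sum_iL^iM^{n-1-i}>0,$$
contrary to the preceding equality.

So $\phi\colon X'\to X$ is a finite Galois morphism. By construction it restricts on a general ruling to the normalisation of the closure of a leaf. ∎

### 5.3. Proofs of the corollaries

*Proof of Corollary 1.5.* The inequality is Theorem 1.3. Assume that equality holds, and keep the notation of Section 5.2.

The fields $\partial/\partial x_i$ give a generically bijective map $\mathscr O(1)^r\to\phi^*\mathscr G$ over $X^\circ$. A general member of a covering family of minimal rational curves lies in $X^\circ$, so $\mathscr G$ is ample on it. By [Ara06] and [ADK08, Proposition 2.7], a dense open subset of $X$ is then a projective space bundle whose relative tangent bundle contains $\mathscr G$. The closures of the general leaves all contain $V$, so the base is a point and $X\cong\mathbb P^n$.

Write $H\equiv\mathscr O(a)$. There is a curve of $H$-degree one, so $a\le1$. By Step 1, $\mathscr G$ has degree $ra$ on a general line, where it is ample, so $a\ge1$. Thus the leaves of $\mathscr G$ close up to linear spaces of dimension $r$ containing $V$. This means that $\mathscr G$ is induced by a linear projection to $\mathbb P^{n-r}$. The foliation $\mathscr F$ is pulled back under this projection, and $-K_{\mathscr F}\sim\mathscr O(r)$ says that the foliation downstairs has trivial canonical class.

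Conversely, such a pull-back has $-K_{\mathscr F}\sim\mathscr O(r)$ and tangent lines through a general point. ∎

*Proof of Corollary 1.6.* If $-K_{\mathscr F}$ is nef but not big, then $\epsilon(-K_{\mathscr F})=0$. Otherwise both inequalities follow from Theorem 1.3 and the remarks after Definition 1.2. The foliations described in (1) have $-K_{\mathscr F}\sim_{\mathbb Q}\mathscr O(r)$, so they attain the bound.

Suppose that $\widehat\iota(\mathscr F)=r$. Then Theorem 1.4 applies to $A=rH$ for some ample Cartier divisor $H$. Write $X=X'/G$. As $\operatorname{Pic}X'=\mathbb Z\,\mathscr O(1)$, we have $\phi^*\mathscr O(H)\cong\mathscr O(1)$. Thus $G$ acts on $R(T,\mathscr L)[x_1,\dots,x_r]$.

The group permutes the rulings, so it preserves the vertex and the subring $R(T,\mathscr L)$. Choosing an invariant complement to $H^0(T,\mathscr L)$ in degree one, we may assume that it preserves the span of the $x_i$. An element of $G$ acts trivially on the fibre of $\phi^*\mathscr O(H)$ at each of its fixed points. Applying this to the fixed points in the vertex shows that all its eigenvalues on the span of the $x_i$ equal $1$.

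So $G$ fixes the $x_i$, and $X=\operatorname{Proj}R(T,\mathscr L)^G[x_1,\dots,x_r]$. This is the normal generalised cone over $T/G=\{x_1=\dots=x_r=0\}$, polarised by the restriction of $H$.

Finally, $\mathscr F$ is the pull-back of a foliation $\mathscr H$ on $T/G$, and $K_{\mathscr F}+rH$ is the pull-back of $K_{\mathscr H}$. This divisor is numerically trivial, hence torsion because $\operatorname{Pic}X\cong\mathbb Z$. So $K_{\mathscr H}\sim_{\mathbb Q}0$. ∎

## 6. Examples and related questions

**Example 6.1.** Let $0<r<n$ and $a\ge2$. On $X=\mathbb P(1^n,a)$, let $\mathscr F\cong\mathscr O(1)^r$ be spanned by the derivatives in $r$ of the variables of weight one. Its general leaves close up to $(\mathbb P^r,\mathscr O(1))$, so
$$\ell(\mathscr F,-K_{\mathscr F})=r^{rc}=r^a=r .$$
The lines through the singular point have $\mathscr O(1)$-degree $1/a$. Hence $\widehat\iota(\mathscr F)$ and $\epsilon(-K_{\mathscr F})$ are at most $r/a$. Here $X=\mathbb P^n/\mu_a$, and the group in Theorem 1.4 cannot be dispensed with, since $\mathscr O(1)$ is not Cartier. For $n=2$ this foliation appears in [Liu22, Section 6].

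**Example 6.2.** Every quotient allowed by Theorem 1.4 occurs. Let a finite group $G$ act on a normal generalised cone $X'$, permuting the rulings, with no non-trivial element preserving a general ruling. Then the ramification divisors of $X'\to X'/G$ are unions of rulings. So the anti-canonical class of the induced foliation on $X'/G$ pulls back to $\mathscr O(r)$. This foliation is Fano, of length and rank $r$.

**Example 6.3.** The rank $r^{rc}$ can be smaller than $r^a$ in the case of equality. As in [Liu22, Section 6], take a cone with vertex $\mathbb P^{r-1}$ over a product of two elliptic curves, and pull back the foliation given by one projection. Then $-K_{\mathscr F}\sim\mathscr O(r)$ and $\ell(\mathscr F,-K_{\mathscr F})=r^{rc}=r^a-1$.

**Example 6.4.** The hypotheses are needed. The foliation $T_{\mathbb P^r}$ has anti-canonical length $r+1$. So does the relative tangent sheaf of $\mathbb P^r\times T\to T$, whose anti-canonical class is nef but not big.

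For Theorem 1.4, take $X=\mathbb P_T(\mathscr L\oplus\mathscr O^r)$ with $T$ smooth and $\mathscr L$ nef and big. Let $\mathscr F=T_{X/T}$ and $A=\mathscr O(r)$, and suppose that $T$ is positive-dimensional. Then $\ell(\mathscr F,A)=r=r^{rc}$, while $-K_{\mathscr F}-A$ is the class of the non-zero effective divisor $\mathbb P(\mathscr O^r)$. So ampleness of $A$ cannot be dropped.

For nef and big $A$, our description of the case of equality concerns only the leaves.

**Question 6.5.** What is the global structure of $(X,\mathscr F)$ when $-K_{\mathscr F}$ is nef and big and $\ell(\mathscr F,-K_{\mathscr F})=r^{rc}$?

**Question 6.6.** Does the inequality of Theorem 1.3 hold under the weaker assumption $-K_{\mathscr F}\cdot A^{n-1}\ge A^n$?
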